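\documentclass[a4paper, 11pt]{article}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={3cm,3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{statement}{Statement}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large \textbf{The sharp localization threshold for solitons of the Novikov--Veselov equation at nonzero energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We prove that at nonzero energy the Novikov--Veselov equation has no solitons decaying as $o(|x|^{-2})$. More precisely, every nontrivial soliton that is $O(|x|^{-3/2-\varepsilon})$ has, in the weak sense, a nonzero tail of order $|x|^{-2}$, determined by the energy, the velocity and one positive integer. We also construct smooth solitons decaying as $O(|x|^{-2})$ at every negative energy, where the existence of localized solitons was an open question. Thus the exponent $2$ is sharp for both signs of the energy.

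\section{Introduction}

The subject of this paper is the Novikov--Veselov equation
\begin{subequations}
\label{NV}
\begin{align}
& \partial_t v = 4\Re\left(4\partial^3 v+\partial(vw)-E\,\partial w\right),\\
& \db w=-3\partial v,\qquad v=\bar v,\qquad E\in\R,
\end{align}
\end{subequations}
for functions $v(x,t)$, $w(x,t)$ of $x\in\R^2$, $t\in\R$. We identify $\R^2$ with $\CC$ and write
\[
z=x_1+ix_2,\quad \partial=\tfrac12(\partial_{x_1}-i\partial_{x_2}),\quad \db=\tfrac12(\partial_{x_1}+i\partial_{x_2}),\quad \jx=(1+|x|^2)^{1/2}.
\]
Equation (\ref{NV}) originates in \cite{M}, \cite{NV}. It is related to the two-dimensional Schr\"odinger equation $-\Delta\psi+v\psi=E\psi$ at a fixed energy $E$ as KdV is to the one-dimensional one. Its formal limits as $E\to+\infty$ and $E\to-\infty$ are the equations KP-I and KP-II.

By a soliton with velocity $c\in\CC$ we mean a solution of the form $v=V(x-ct)$, $w=W(x-ct)$. When $w$ vanishes at infinity, the second equality follows from the first by Liouville's theorem. To a velocity $c$ and an energy $E\neq0$ we attach the polynomial
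\begin{equation}
\label{cubic}
\mathcal P(s)=s^3-\frac{c}{6E}\,s^2+\frac{\bar c}{6E}\,s-1 .
\end{equation}
Its roots are symmetric with respect to the unit circle $T$. Let $\mathbb U_E$ be the set of $c$ for which they all lie on $T$. This is the closed curvilinear triangle bounded by the curve $6E(2e^{-i\varphi}+e^{2i\varphi})$, see \cite{KN1}, \cite{KN2}. For $c\notin\mathbb U_E$ the roots are simple and have the form
\begin{equation}
\label{roots}
s_0,\qquad 1/\bar s_0,\qquad \bar s_0/s_0,\qquad\text{where } |s_0|>1 .
\end{equation}

For $E>0$ and $c\notin\mathbb U_E$ there is the Grinevich--Zakharov soliton (see \cite{G}, \cite{KN2}, \cite{KK})
\begin{gather}
\label{tau_form}
V=-2\Delta\ln\tau,\qquad W=24\,\partial^2\ln\tau,\\
\label{GZ}
\tau=|s_0z-\bar z|^2+\frac{8|s_0|^2(|s_0|^2+1)}{E\,(|s_0|^2-1)^2},
\end{gather}
which decays as $|x|^{-2}$. Exponentially localized solitons were excluded in \cite{Nov2} for $E>0$ and in \cite{KN3} for $E<0$. The strongest nonexistence result known to us is that of Kazeykina \cite{K2}: for $E\ne0$ there are no nontrivial solitons with $\partial_x^jV=O(|x|^{-3-|j|-\varepsilon})$, $|j|\leqslant4$, and $W\to0$. This left two questions. The first is what happens between the rates $|x|^{-2}$ and $|x|^{-3}$. The second, raised in \cite{KN3} and \cite{K1}, is whether bounded algebraically localized solitons exist at all when $E<0$. In that case (\ref{GZ}) gives a singular solution, and the limiting equation KP-II has no localized solitons \cite{BS}.

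We answer both questions. Our assumptions on a soliton are the following:
\begin{align}
\label{cont}
&\bullet\ V,W\in C(\R^2),\text{ and (\ref{NV}) holds in the sense of distributions};\\
\label{V_decay}
&\bullet\ V(x)=O(|x|^{-3/2-\varepsilon})\text{ as }|x|\to\infty,\text{ for some }\varepsilon>0;\\
\label{W_decay}
&\bullet\ W(x)\to0\text{ as }|x|\to\infty .
\end{align}
Nothing is required of the derivatives.

\begin{theorem}
\label{main}
Let $E\neq0$ and let $(v,w)$ be a soliton with velocity $c$ satisfying (\ref{cont})--(\ref{W_decay}), with $V\not\equiv0$. Then $c\notin\mathbb U_E$, and there is an integer $N\geqslant1$ such that
\begin{equation}
\label{tail}
\lim_{R\to\infty}R^2V(Rx)=-N(N+1)\,\Delta\ln|s_0z-\bar z|^2=-8N(N+1)\Re\frac{s_0}{(s_0z-\bar z)^2}
\end{equation}
in the sense of distributions on $\R^2\setminus0$.
\end{theorem}

The maximum of the modulus of the right-hand side on $|z|=1$ is $8N(N+1)|s_0|(|s_0|-1)^{-2}$. This gives the following corollary.

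\begin{corollary}
\label{cor}
Let $E\neq0$ and let $(v,w)$ be a soliton satisfying (\ref{cont}), (\ref{W_decay}). If $V=o(|x|^{-2})$, then $v\equiv0$, $w\equiv0$. Moreover, under the assumptions of Theorem \ref{main} we have $V\notin L^1(\R^2)$ and
\begin{equation}
\label{gap}
\limsup_{|x|\to\infty}|x|^2|V(x)|\geqslant\frac{16|s_0|}{(|s_0|-1)^2}.
\end{equation}
\end{corollary}

For $E>0$, the solitons (\ref{tau_form}), (\ref{GZ}) show that the exponent $2$, the set of velocities and the constant in (\ref{gap}) are all optimal. By the next theorem, the exponent is optimal for $E<0$ as well.

\begin{theorem}
\label{example}
Let $E\in\R$, $k>0$, $k^2>E$, and put $b=k^2/(k^2-E)$. Then formulas (\ref{tau_form}) with
\begin{equation}
\label{new_tau}
\tau=bk^2x_1^2+k^2x_2^2-\sin^2(kx_2)+\frac{b^2}{4}
\end{equation}
define a nontrivial real-analytic soliton of (\ref{NV}) with velocity $c=18E-24k^2$. The functions $V$, $W$ and all their derivatives are $O(|x|^{-2})$. In particular, for $E<0$ such a soliton exists for every real $c<18E$.
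\end{theorem}

The tails of these solitons oscillate, so the convergence in (\ref{tail}) is not pointwise in general. We do not determine which $N\geqslant2$ occur, nor the full set of velocities at $E<0$.

The last step of the proof of Theorem \ref{main} is Liouville's theorem for the Faddeev eigenfunctions \cite{F}, as in \cite{K2}, which builds on \cite{Nov2}. However, the scattering data and the Fredholm determinant used there are not available under (\ref{V_decay}). We use instead that the Schr\"odinger operator of a soliton has a third-order symmetry, whose joint eigenfunctions solve a first-order system of rank six. This system is studied along lines far from the origin. A similar idea was used by Liu, Wei and Yang \cite{LWY} for traveling waves of KP-I, where the numbers $N(N+1)$ also appear. The function (\ref{new_tau}) was found from the Pfaffian form of iterated Moutard transformations \cite{AN}, applied to four exponentials with a special choice of one integration constant. We verify it directly.

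Section \ref{eigen_section} introduces the eigenfunctions and the first-order system. In Section \ref{main_section} we deduce Theorem \ref{main} from five lemmas, which are proved in Section \ref{lemmas_section}. Theorem \ref{example} is proved in Section \ref{example_section}. The Appendix contains an estimate of the Faddeev Green function.

\section{Faddeev eigenfunctions and joint eigenfunctions}
\label{eigen_section}

For a soliton, the first equation of (\ref{NV}) reads $\Re\,\partial\bigl(4\partial^2V+(V-E)(W+c/2)\bigr)=0$. Put
\[
\sigma=-\sgn E,\quad a=\frac{c}{2|E|},\quad V(x)=|E|\,q\bigl(\tfrac12\sqrt{|E|}\,x\bigr),\quad W(x)=-3|E|\,p\bigl(\tfrac12\sqrt{|E|}\,x\bigr).
\]
Then $q$ is real and (\ref{NV}) becomes
\begin{equation}
\label{stat}
\Re\,\partial F=0,\qquad F=q_{zz}+aq-3\sigma p-3pq,\qquad \db p=\partial q .
\end{equation}
In this section we assume that, for some $\alpha\in(3/2,2)$,
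\begin{equation}
\label{smooth}
q,p\in C^\infty(\R^2),\qquad |\partial_x^jq|+|\partial_x^jp|\leqslant C_j\jx^{-\alpha}\quad\text{for all } j .
\end{equation}
By Lemma \ref{reg_lemma} below, this follows from (\ref{cont})--(\ref{W_decay}).

With $u=\sigma+q$, the Schr\"odinger equation takes the form
\begin{equation}
\label{schr}
\partial\db\psi=u\psi .
\end{equation}
For $\lambda\in\CC\setminus0$ let
\[
\theta=\theta(x,\lambda)=\lambda z+\frac{\sigma}{\lambda}\bar z,\qquad \zeta=\lambda z-\frac{\sigma}{\lambda}\bar z,\qquad D=\frac\sigma\lambda\partial+\lambda\db,\qquad \lambda^*=\frac{\sigma}{\bar\lambda}.
\]
We have $D\zeta=0$, and $\zeta$ is a complex coordinate on the plane when $\lambda\notin T$. Replacing $\lambda$ by $\lambda^*$ turns $\theta,\zeta$ into $\bar\theta,-\bar\zeta$. Since $\Re\theta=\Re((\lambda+\lambda^*)z)$, for $\lambda\notin T$ we have
\begin{equation}
\label{same_growth}
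\Re\theta(\cdot,\nu)\equiv\Re\theta(\cdot,\lambda)\quad\Longleftrightarrow\quad\nu\in\{\lambda,\lambda^*\}.
\end{equation}

The function $\psi=e^\theta m$ solves (\ref{schr}) if and only if
\begin{equation}
\label{m_eq}
(\partial\db+D)m=qm .
\end{equation}
By interior elliptic estimates, each derivative of $m$ at $x$ is bounded by $C\sup_{|x'-x|\leqslant1}|m(x')|$, locally uniformly in $\lambda$. The same holds for $m-1$, with an additional term $C\jx^{-\alpha}$. We use these estimates freely.

Denote by $\mathcal N_\lambda$ the space of solutions of (\ref{schr}) such that $e^{-\theta}\psi\to0$ as $|x|\to\infty$. Put
\[
\Sigma=\CC\setminus(T\cup0),\qquad \mathcal E=\{\lambda\in\Sigma\colon\mathcal N_\lambda\neq0\}.
\]
For $\lambda\in\Sigma$ the symbol of $\partial\db+D$ vanishes at two points, and its reciprocal is locally integrable. The inverse Fourier transform of this reciprocal is the Faddeev Green function $g(x,\lambda)$.

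\begin{statement}[cf.\ \cite{Nov1}; a proof is given in the Appendix]
\label{green}
For all $\lambda\in\Sigma$,
\[
|g(x,\lambda)|\leqslant C\,(|\lambda|+|\lambda|^{-1})^{-1/2}|x|^{-1/2},
\]
where $C$ is an absolute constant.
\end{statement}

Hence the operator $K_\lambda m=g(\cdot,\lambda)*(qm)$ satisfies
\begin{equation}
\label{K_bound}
|K_\lambda m(x)|\leqslant C\,(|\lambda|+|\lambda|^{-1})^{-1/2}\jx^{3/2-\alpha}\|m\|_\infty .
\end{equation}
By (\ref{K_bound}) and interior regularity, $K_\lambda$ is compact on the space of bounded continuous functions. A solution of $(\partial\db+D)m=0$ that tends to zero has its Fourier transform supported in two points, so it vanishes. Therefore
\begin{equation}
\label{finite_dim}
\mathcal N_\lambda=e^\theta\ker(I-K_\lambda),\qquad \dim\mathcal N_\lambda<\infty\qquad(\lambda\in\Sigma).
\end{equation}
For $\lambda\in\Sigma\setminus\mathcal E$ we obtain the Faddeev eigenfunction $e^\theta\mu$, where $\mu(\cdot,\lambda)=(I-K_\lambda)^{-1}1$.

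Now we use equation (\ref{stat}). Put
\[
\omega=a-3p,\qquad A_+=\partial^3+\omega\partial,\qquad A=A_++\db^3+\bar\omega\db,\qquad U=u_{zz}+\omega u=F+a\sigma .
\]
If $\psi$ solves (\ref{schr}), then
\begin{equation}
\label{A_plus}
\db A_+\psi=U\psi-u_z\psi_z+u\psi_{zz},\qquad (\partial\db-u)A_+\psi=(\partial F)\,\psi .
\end{equation}
Analogous identities with conjugate coefficients hold for $A-A_+$. Since $\Re\,\partial F=0$, the operator $A$ maps solutions of (\ref{schr}) to solutions. This is Manakov's representation \cite{M} in the moving frame. In particular $A\mathcal N_\lambda\subset\mathcal N_\lambda$.

We call a solution of (\ref{schr}) a \emph{joint eigenfunction} if $A\psi=\kappa\psi$ for some $\kappa\in\CC$. When $q=p=0$, the function $e^{\theta}$ is a joint eigenfunction with eigenvalue
\[
\Omega(\lambda)=\lambda^3+a\lambda+\frac{\sigma\bar a}{\lambda}+\frac{\sigma}{\lambda^3}.
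\]
Note that
\begin{equation}
\label{Omega}
\Omega(\lambda^*)=\overline{\Omega(\lambda)},\qquad \lambda^4\Omega'(\lambda)=3\sigma\mathcal P(\sigma\lambda^2).
\end{equation}
By (\ref{roots}), the roots of $\Omega(\nu)=\kappa$ lying off $T$ have multiplicity at most two. For $\lambda\in\Sigma\setminus\mathcal E$ the function $(A-\Omega(\lambda))(e^\theta\mu)$ belongs to $\mathcal N_\lambda=0$, so that
\begin{equation}
\label{mu_joint}
A(e^\theta\mu)=\Omega(\lambda)\,e^\theta\mu .
\end{equation}

To a joint eigenfunction we associate the vector $\Psi=(\psi,\psi_z,\psi_{zz},\psi_{\bar z},\psi_{\bar z\bar z},A_+\psi)$. By (\ref{schr}) and (\ref{A_plus}),
\[
\partial\Psi=\begin{pmatrix}\Psi_2\\ \Psi_3\\ \Psi_6-\omega\Psi_2\\ u\Psi_1\\ u_{\bar z}\Psi_1+u\Psi_4\\ \kappa\Psi_2-\bar U\Psi_1+u_{\bar z}\Psi_4-u\Psi_5\end{pmatrix},\qquad
\db\Psi=\begin{pmatrix}\Psi_4\\ u\Psi_1\\ u_z\Psi_1+u\Psi_2\\ \Psi_5\\ \kappa\Psi_1-\Psi_6-\bar\omega\Psi_4\\ U\Psi_1-u_z\Psi_2+u\Psi_3\end{pmatrix}.
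\]
Let $M(\kappa)$, $\widetilde M(\kappa)$ be the matrices of these two systems for $q=p=0$. For each root $\nu$ of $\Omega(\nu)=\kappa$, the vector
\[
y^0(\nu)=(1,\nu,\nu^2,\sigma/\nu,1/\nu^2,\nu^3+a\nu)
\]
is an eigenvector of $M$ and $\widetilde M$ with eigenvalues $\nu$ and $\sigma/\nu$. For all but finitely many $\kappa$ there are six distinct roots. By continuity, for every $\kappa$ we have $\widetilde M=\sigma M^{-1}$, and the eigenvalues of $M$, counted with multiplicity, are the roots of $\Omega(\nu)=\kappa$. Thus the derivative $\partial_n=n\partial+\bar n\db$ in a direction $n$, $|n|=1$, is given by
\begin{equation}
\label{system}
\partial_n\Psi=(M_n+Q_n(x))\Psi,\qquad M_n=nM+\sigma\bar nM^{-1},\qquad |Q_n(x)|\leqslant C\jx^{-\alpha},
\end{equation}
where $Q_n$ does not depend on $\kappa$. In particular, $\Psi$ has no zeros unless $\psi\equiv0$. We denote by $\Pi_\nu$ the spectral projection of $M$ at $\nu$, with $\Pi_\nu=0$ if $\nu$ is not a root. On its range the only eigenvalue of $M_n$ is $\theta(n,\nu)$.

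For $E>0$ we shall also need the classical far-field expansion and the Rellich--Kato uniqueness theorem. We write $f_1\simeq f_2$ if $R^{-1}\int_{|x|<R}|f_1-f_2|^2dx\to0$ as $R\to\infty$.

\begin{statement}[see \cite{Ka}, \cite{AH}, \cite{GY}]
\label{kato}
Let $q$ be real and satisfy (\ref{smooth}), let $\Delta\psi+4\psi=4q\psi$ in $\R^2$, and let $\psi=O(|x|^{-1/2})$. Then there are $f_\pm\in L^2(S^1)$ such that
\[
\psi\simeq|x|^{-1/2}\left(f_+(x/|x|)\,e^{2i|x|}+f_-(x/|x|)\,e^{-2i|x|}\right).
\]
If $f_+=f_-=0$, then $\psi\equiv0$.
\end{statement}

\section{Proof of Theorem \ref{main}}
\label{main_section}

The proof rests on five lemmas, all proved in Section \ref{lemmas_section}. In each of them $q$, $p$ correspond to a soliton with $E\neq0$ satisfying (\ref{cont})--(\ref{W_decay}).

\begin{lemma}
\label{reg_lemma}
Condition (\ref{smooth}) holds for some $\alpha\in(3/2,2)$. Moreover, there is a smooth function $h=O(|x|^{1-\alpha})$ with $\db h=q$, $\partial h=p$.
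\end{lemma}

Given $\lambda$ and $\kappa$, we call a root $\nu$ of $\Omega(\nu)=\kappa$ \emph{neutral} if $\Re\theta(\cdot,\nu)\equiv\Re\theta(\cdot,\lambda)$. Let $\Pi^0$ be the sum of the $\Pi_\nu$ over the neutral roots.

\begin{lemma}
\label{cone_lemma}
Let $\lambda\in\CC\setminus0$, $\psi\in\mathcal N_\lambda$, $\psi\not\equiv0$ and $A\psi=\kappa\psi$. Then:
\begin{enumerate}
\item[(a)] $|\Psi-\Pi^0\Psi|\leqslant C|x|^{-\alpha}|\Pi^0\Psi|$ for large $|x|$;
\item[(b)] $\kappa$ is a critical value of $\Omega$;
\item[(c)] there is no ray along which $e^{-\theta}\Psi$ decays exponentially.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{circle_lemma}
Let $\lambda\in T$ and let $\psi=e^\theta m$ be a joint eigenfunction with $m=O(|x|^{-1/2})$. Then $\psi\equiv0$.
\end{lemma}

\begin{lemma}
\label{asympt_lemma}
Let $\mathcal E\neq\varnothing$. Then there exist $\lambda\in\Sigma$ with $\Omega'(\lambda)=0$, an integer $N\geqslant1$, a constant $C_0$ and a joint eigenfunction $e^\theta m$ with eigenvalue $\Omega(\lambda)$ such that
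\begin{equation}
\label{m_asympt}
m=\zeta^{-N}+C_0e^{\bar\theta-\theta}\bar\zeta^{-N}+\rho,\qquad \partial_x^j\rho=O(|x|^{1-\alpha-N})\ \text{ as }|x|\to\infty,\text{ for all }j .
\end{equation}
\end{lemma}

\begin{lemma}
\label{tail_lemma}
In the situation of Lemma \ref{asympt_lemma}, $R^2q(Rx)\to-N(N+1)\,\partial\db\ln|\zeta|^2$ as $R\to\infty$, in the sense of distributions on $\R^2\setminus0$.
\end{lemma}

We now distinguish two cases.

\medskip\noindent
(i) $\mathcal E\neq\varnothing$

\medskip
Take $\lambda$ from Lemma \ref{asympt_lemma}. By (\ref{Omega}), $\sigma\lambda^2$ is a root of $\mathcal P$ lying off $T$. Hence $c\notin\mathbb U_E$, and $\sigma\lambda^2$ equals $s_0$ or $1/\bar s_0$. In both cases $|\zeta|$ is a constant multiple of $|s_0z-\bar z|$, so Lemma \ref{tail_lemma} gives (\ref{tail}).

\medskip\noindent
(ii) $\mathcal E=\varnothing$

\medskip
Now $\mu(\cdot,\lambda)$ is defined for all $\lambda\in\Sigma$. We show that $q\equiv0$, so that this case does not occur.

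\emph{Boundedness of $\mu$.} By (\ref{K_bound}), $\mu\to1$ uniformly in $x$ as $\lambda\to0$ or $\lambda\to\infty$. Suppose that $d_j=\|\mu(\cdot,\lambda_j)\|_\infty\to\infty$ for some $\lambda_j\in\Sigma$. We may assume that $\lambda_j\to\lambda\in\CC\setminus0$. The functions $m_j=\mu(\cdot,\lambda_j)/d_j$ satisfy
\[
|m_j-1/d_j|\leqslant C\,|x|^{-1/2}*|qm_j|\leqslant C\jx^{3/2-\alpha}.
\]
So a subsequence converges, uniformly and in $C^\infty_{loc}$, to a function $m$ with $\|m\|_\infty=1$ and $|m|\leqslant C|x|^{-1/2}*|qm|$. If $m=O(|x|^{-\gamma})$, the last inequality gives $m=O(|x|^{-\gamma-(\alpha-3/2)})$ when $\alpha+\gamma<2$, and $m=O(|x|^{-1/2})$ when $\alpha+\gamma>2$. After finitely many steps we get $m=O(|x|^{-1/2})$. By (\ref{mu_joint}), $e^\theta m$ is a nonzero joint eigenfunction in $\mathcal N_\lambda$. This contradicts $\mathcal E=\varnothing$ if $\lambda\notin T$, and Lemma \ref{circle_lemma} if $\lambda\in T$. Thus $\mu$ is bounded on $\R^2\times\Sigma$, and $|\mu-1|\leqslant C\jx^{3/2-\alpha}$ uniformly in $\lambda$.

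\emph{Continuity of $\mu$.} Let $\Lambda$ be the finite set of $\lambda\ne0$ for which $\Omega(\lambda)$ is a critical value, and let $\lambda\notin\Lambda\cup0$. The family $\mu(\cdot,\lambda')$, $\lambda'\in\Sigma$, $\lambda'$ near $\lambda$, is precompact in $C^\infty_{loc}$. If $\mu_1$, $\mu_2$ are two of its limit points as $\lambda'\to\lambda$, then $e^\theta(\mu_1-\mu_2)\in\mathcal N_\lambda$ is a joint eigenfunction with eigenvalue $\Omega(\lambda)$. It vanishes by Lemma \ref{cone_lemma}(b). Hence $\mu(x,\cdot)$ extends continuously to $\CC\setminus(\Lambda\cup0)$.

\emph{Holomorphy of $\mu$.} Let $\lambda$ vary in a small neighborhood of a point of $\Sigma\setminus\Lambda$ at which $\Im\Omega\neq0$. The roots $\nu_1=\lambda,\nu_2,\dots,\nu_6$ of $\Omega(\nu)=\Omega(\lambda)$ are simple. They and the projections $\Pi_{\nu_j}$ are holomorphic in $\lambda$. By (\ref{same_growth}) and (\ref{Omega}), only $\nu_1$ is neutral. So we can fix a direction $n$ for which the numbers $\beta_j=\theta(n,\nu_j)-\theta(n,\lambda)$, $j\geqslant2$, have nonzero real parts throughout the neighborhood.

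Let $\Psi$ correspond to $e^\theta\mu$, and let $y(t)$ be the restriction of $e^{-\theta}\Psi$ to a line $x_0+tn$. Then $y(t)\to y^0(\lambda)$ as $t\to\pm\infty$, and (\ref{system}) yields
\[
y(t)=y^0(\lambda)+\sum_{\Re\beta_j<0}\int_{-\infty}^te^{\beta_j(t-s)}\Pi_{\nu_j}Q_ny\,ds-\sum_{\Re\beta_j\geqslant0}\int_t^{\infty}e^{\beta_j(t-s)}\Pi_{\nu_j}Q_ny\,ds .
\]
Choose the line far from the origin. Then $\int|Q_n|\,ds$ is small, and the integral operator is a contraction in $L^\infty(\R)$ depending holomorphically on $\lambda$. Hence $\Psi(x_0,\lambda)$ is holomorphic in $\lambda$. Integrating (\ref{system}) along a segment, we see that the same is true of $\Psi(x,\lambda)$ for every $x$.

The set $T\cup\{\Im\Omega=0\}$ is a finite union of analytic arcs and points. By Morera's theorem and the removability of bounded isolated singularities, $\mu(x,\cdot)$ extends to a bounded entire function. It tends to $1$ at infinity, so $\mu\equiv1$. Now (\ref{m_eq}) gives $q\equiv0$. This proves Theorem \ref{main}.

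\section{Proofs of Lemmas \ref{reg_lemma}--\ref{tail_lemma}}
\label{lemmas_section}

\begin{proof}[Proof of Lemma \ref{reg_lemma}]
We use Agmon's method of division by a symbol with simple zeros \cite{Ag}. Fix $3/2<\alpha<\alpha_1<2$ such that $q=O(|x|^{-\alpha_1})$. Then $q\in L^2$, and $\hat p=(\bar\xi/\xi)\hat q$ by Liouville's theorem, where $\xi=\xi_1+i\xi_2$.

Let $\chi\in C_0^\infty$ be equal to $1$ near the origin. For $K\geqslant1$ write $q=q'+q''$, $p=p'+p''$, where $q'$, $p'$ are obtained from $q$, $p$ by the Fourier multiplier $\chi(\xi/K)$. Both $q'$ and $p'$ are convolutions of $q$ with kernels all of whose derivatives are $O(\jx^{-2})$. Hence $q'$, $p'$ satisfy (\ref{smooth}).

For an integer $l\geqslant0$ and a real $s\geqslant0$, let $H^{l,s}$ be the space of $f$ with $\jx^s\partial_x^jf\in L^2$ for $|j|\leqslant l$. We say that property $[l,s]$ holds if $q''\in H^{l,s}$ for some $K$. In that case $q'',p''\in H^{l,s}$ for all large $K$, because Fourier multipliers that are bounded with all their derivatives preserve $H^{l,s}$. Property $[0,0]$ holds. We claim that
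\begin{equation}
\label{gain}
\text{if $s\geqslant1$ and $pq-p'q'\in H^{l,s}$ for some $K$, then $[l+1,s-1]$ holds.}
\end{equation}

Indeed, the Fourier transform of (\ref{stat}) is
\[
P\hat q=3\bigl(\bar\xi\,\widehat{pq}+\xi\,\widehat{\bar pq}\bigr),\qquad P(\xi)=2\Re\left(a\bar\xi-\tfrac14\bar\xi^3-3\sigma\bar\xi^2/\xi\right).
\]
For large $|\xi|$ we have $|\nabla P|\geqslant C^{-1}|\xi|^2$, and $|\partial_\xi^jP|\leqslant C_j|\xi|^2$ for $|j|\geqslant1$. Take a smooth partition of unity $\chi_\eta(\xi)=\chi_0(\xi-\eta)$, where $\eta$ runs over a fine lattice and $\chi_0$ has small support. Uniformly for large $|\eta|$,
\begin{equation}
\label{division}
\|\chi_\eta\hat q\|_{H^{s-1}}\leqslant C|\eta|^{-2}\|P\chi_\eta\hat q\|_{H^s}.
\end{equation}
To see this, take $|\eta|^{-2}P$ as the first coordinate near $\eta$. This change of variables and its inverse have uniformly bounded derivatives. After the Fourier transform in the new variables, (\ref{division}) becomes Hardy's inequality
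\[
\|\jx^{s-1}f\|_{L^2}\leqslant2\|\jx^s\partial_{x_1}f\|_{L^2},\qquad f\in L^2,\quad s\geqslant1 .
\]
The squared norm of $f$ in $H^{l,s}$ is equivalent to $\sum_\eta\langle\eta\rangle^{2l}\|\chi_\eta\hat f\|^2_{H^s}$, and $\widehat{p'q'}$ has compact support. So (\ref{gain}) follows by summing (\ref{division}) over large $\eta$.

If $[0,s]$ holds, then $pq-p'q'=p'q''+p''q\in H^{0,s+\alpha}$, which gives $[1,s+\alpha-1]$. Since $\alpha>1$, we obtain $[1,s]$ for all $s$. Next suppose that $[l,s]$ holds with $l,s\geqslant1$. Then $p'q''+p''q'\in H^{l,s}$. Also $p''q''\in H^{l,s}$: for $l=1$ because $p''$, $q''$ are bounded, and for $l\geqslant2$ because $H^l$ is an algebra. So $[l+1,s-1]$ holds. Thus $[l,s]$ holds for all $l$ and $s$, and the Sobolev embedding gives (\ref{smooth}).

Finally, put $h=(\pi z)^{-1}*q$. Then $h=O(|x|^{1-\alpha})$ and $\db h=q$. The function $\partial h-p$ is entire and tends to zero, so it vanishes.
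\end{proof}

\begin{proof}[Proof of Lemma \ref{cone_lemma}]
Choose two nonparallel directions $n$ such that $\Re\theta(n,\nu)\neq\Re\theta(n,\lambda)$ for every root $\nu$ that is not neutral. For any $x$, one of the two lines $x+tn$ stays at distance at least $C^{-1}|x|$ from the origin. On this line $y=e^{-\theta}\Psi$ is bounded and satisfies
\[
y'=(B+Q_n)y,\qquad B=M_n-\theta(n,\lambda),\qquad |Q_n|\leqslant C|x|^{-\alpha}.
\]
The spectral projection of $B$ for the imaginary axis is $\Pi^0$. Let $\Pi^-$, $\Pi^+$ be its spectral projections for the open left and right half-planes. Then
\begin{align*}
\Pi^0y(t)&=e^{tB}\Pi^0y(0)+\int_0^te^{(t-s)B}\Pi^0Q_ny\,ds,\\
y(t)-\Pi^0y(t)&=\int_{-\infty}^te^{(t-s)B}\Pi^-Q_ny\,ds-\int_t^\infty e^{(t-s)B}\Pi^+Q_ny\,ds .
\end{align*}
Take $\gamma>0$ smaller than the moduli of all nonzero real parts of eigenvalues of $B$, and put $S=\sup_te^{-\gamma|t|}|y(t)|$. Since $e^{tB}\Pi^0$ grows at most polynomially, the two formulas give $S\leqslant C|\Pi^0y(0)|+C|x|^{-\alpha}S$. For large $|x|$ we get $S\leqslant C|\Pi^0y(0)|$. The second formula at $t=0$ now gives (a). In particular, neutral roots exist.

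For a neutral root $\nu$ put $y_\nu=e^{-\theta(x,\nu)}\Pi_\nu\Psi$, and let $Y$ be the collection of these vectors. Then $Y\to0$ at infinity. By (a), for large $|x|$ the norm $|Y|$ is comparable to $|e^{-\theta}\Psi|$, so $Y\ne0$. By (\ref{system}), in every direction $n$,
\begin{equation}
\label{y_nu}
\partial_ny_\nu=(M_n-\theta(n,\nu))\,y_\nu+O(|x|^{-\alpha}|Y|),
\end{equation}
and $M_n-\theta(n,\nu)$ is nilpotent on the range of $\Pi_\nu$.

If $\kappa$ is not a critical value, the first term on the right of (\ref{y_nu}) vanishes. Then $\nabla\ln|Y|=O(|x|^{-\alpha})$ is integrable along rays, which contradicts $Y\to0$. This proves (b).

A nilpotent matrix has arbitrarily small norm in a suitable basis. So (\ref{y_nu}) gives $|Y|\geqslant c_\delta e^{-\delta|x|}$ far out on any given ray, for every $\delta>0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{circle_lemma}]
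Let $\sigma=1$. In terms of the Cartesian coordinate $s=\Re(\lambda z)$ we have $\theta=2s$ and $(\Delta+4\partial_s-4q)m=0$. Since $\alpha>3/2$, the functions $1+s^{-1/2}$ and $e^{-s}$ are strict supersolutions of this equation in a half-plane $s\geqslant s_1$. Take $C$ such that $|m|\leqslant Ce^{-s_1}$ everywhere. The functions
\[
\frac{\pm\Re m-Ce^{-s}}{1+s^{-1/2}},\qquad \frac{\pm\Im m-Ce^{-s}}{1+s^{-1/2}}
\]
have no positive interior maximum. They are nonpositive on $s=s_1$ and have nonpositive upper limit at infinity. Hence $m=O(e^{-s})$ in the half-plane. By interior estimates the same holds for $e^{-\theta}\Psi$, so $\psi\equiv0$ by Lemma \ref{cone_lemma}(c).

Let $\sigma=-1$. Then $|e^\theta|=1$ and Statement \ref{kato} applies to $\psi$. Convolution with $\chi\in C_0^\infty$ multiplies the amplitudes $f_\pm(\vartheta)$ by $\hat\chi(\pm2\vartheta)$, where $\hat\chi(\xi)=\int e^{-ix\cdot\xi}\chi\,dx$. This is immediate for smooth amplitudes, and the general case follows by density. Let $A_0=\partial^3+a\partial+\db^3+\bar a\db$. On the circle $|\xi|=2$ its symbol equals $\Omega(i\bar\xi/2)$. We have
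\[
((A_0-\kappa)\chi)*\psi=\chi*(3p\,\partial\psi+3\bar p\,\db\psi)\in L^2 ,
\]
so the amplitudes of this function vanish. Choosing $\hat\chi\neq0$ on the circle, we get $(\Omega(\pm i\bar\vartheta)-\kappa)f_\pm(\vartheta)=0$. The first factor has finitely many zeros. Hence $f_\pm=0$ and $\psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{asympt_lemma}]
Let $\lambda\in\mathcal E$. By (\ref{finite_dim}), $A$ has an eigenvector $\psi=e^\theta m\in\mathcal N_\lambda$, with some eigenvalue $\kappa$. By (\ref{same_growth}), the neutral roots are among $\lambda$, $\lambda^*$, so they have multiplicity at most two. On the range of the corresponding $\Pi_\nu$ we therefore have
\[
M_n-\theta(n,\nu)=\nu^{-1}\left(\nu n-\frac{\sigma}{\nu}\bar n\right)(M-\nu).
\]
The middle factor equals $\partial_n\zeta$ for $\nu=\lambda$, and $-\partial_n\bar\zeta$ for $\nu=\lambda^*$. Take $\zeta$ as the complex coordinate on the plane. By (\ref{y_nu}), the vector $Z=(y_\lambda,\overline{y_{\lambda^*}})$ satisfies $|\partial_{\bar\zeta}Z|\leqslant C|\zeta|^{-\alpha}|Z|$ for large $|\zeta|$.

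We apply the similarity principle of Carleman and Vekua \cite{V} at infinity. Write $\partial_{\bar\zeta}Z=\mathcal AZ$ for $|\zeta|>R$, with a matrix $\mathcal A=O(|\zeta|^{-\alpha})$, and extend $\mathcal A$ by zero. For large $R$ the equation $\Phi=I+(\pi\zeta)^{-1}*(\mathcal A\Phi)$ is solved by iteration in $L^\infty$. The solution is invertible and equals $I+O(|\zeta|^{1-\alpha})$. The vector $\Phi^{-1}Z$ is holomorphic for $|\zeta|>R$, is nonzero, and tends to zero. Hence
\[
Z=\zeta^{-N}\bigl(Z_0+O(|x|^{1-\alpha})\bigr),\qquad Z_0\neq0,
\]
with an integer $N\geqslant1$. Together with Lemma \ref{cone_lemma}(a), this gives
\[
m=C_1\zeta^{-N}+C_0e^{\bar\theta-\theta}\bar\zeta^{-N}+\rho,\qquad\rho=O(|x|^{1-\alpha-N}),
\]
where the first two terms come from $y_\lambda$ and $y_{\lambda^*}$ respectively. By (\ref{m_eq}),
\[
(\partial\db+D)\rho=qm-C_1\partial\db\zeta^{-N}-C_0e^{\bar\theta-\theta}\partial\db\bar\zeta^{-N}.
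\]
The right-hand side and all its derivatives are $O(|x|^{-\alpha-N})$. So all derivatives of $\rho$ are $O(|x|^{1-\alpha-N})$.

If $C_1=C_0=0$, then $e^{-\theta}\Psi=O(|x|^{1-\alpha-N})$, contrary to $Z_0\neq0$. Interchanging $\lambda$ and $\lambda^*$ if necessary and normalizing $\psi$, we may assume that $C_1=1$. Then $y_\lambda\not\equiv0$, so $\Omega(\lambda)=\kappa$. If this root were simple, (\ref{y_nu}) would give $\nabla y_\lambda=O(|x|^{-\alpha-N})$. Integrating from infinity, we would get $y_\lambda=O(|x|^{1-\alpha-N})$ and $C_1=0$. Hence $\Omega'(\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail_lemma}]
The idea is to substitute (\ref{m_asympt}) into the equation $A\psi=\Omega(\lambda)\psi$ and read off the behavior of its coefficients.

By (\ref{Omega}) and (\ref{roots}), the roots of $\mathcal P$ are $\sigma\lambda^2$, $\sigma/\bar\lambda^2$, $\bar\lambda^2/\lambda^2$. Their sum is $c/(6E)=-\sigma a/3$. Hence
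\[
3\lambda^2+a=\beta\,\frac{\sigma}{\lambda},\qquad \frac{3}{\lambda^2}+\bar a=\beta\lambda,\qquad\text{where}\quad\beta=-3\left(\frac{\sigma\lambda}{\bar\lambda^2}+\frac{\bar\lambda^2}{\lambda}\right).
\]
Thus the constant-coefficient first-order part of $e^{-\theta}Ae^\theta$ is $\beta D$. Since $Dm=qm-\partial\db m$, the equation $A(e^\theta m)=\Omega(\lambda)e^\theta m$ becomes
\begin{equation}
\label{critical_eq}
(\partial^3+\db^3+\mathcal L)m=3p(\partial+\lambda)m+3\bar p\left(\db+\frac\sigma\lambda\right)m-\beta qm,
\end{equation}
where
\[
\mathcal L=3\lambda\partial^2-\beta\partial\db+\frac{3\sigma}{\lambda}\db^2=3\bar D\,\partial_n,\qquad \bar D=\bar\lambda\partial+\frac{\sigma}{\bar\lambda}\db,\qquad n=\frac{\lambda}{\bar\lambda}.
\]
With $h$ from Lemma \ref{reg_lemma}, put
\[
f=nh+\bar n\bar h,\qquad h_1=3\left(\frac{\sigma}{\bar\lambda^2}h+\frac{\bar\lambda}{\lambda}\bar h\right),\qquad X=\bar\lambda\partial+\lambda\db .
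\]
The function $f$ is real. Using $\partial h=p$ and $\db h=\partial\bar h=q$, we find
\[
\partial\db f=\partial_nq,\qquad 3\bar Df=3\lambda p+\frac{3\sigma}{\lambda}\bar p-\beta q,\qquad Xh_1=\frac{3\sigma}{\bar\lambda}p+3\bar\lambda\bar p-\beta q .
\]
The linear function $\bar\theta-\theta=(1-\sigma|\lambda|^{-2})(\bar\lambda\bar z-\lambda z)$ is purely imaginary, is not identically zero, and is annihilated by $X$.

Put also $\phi=-N(N+1)\ln|\zeta|^2$, $f_*=\partial_n\phi$, $q_*=\partial\db\phi$. Since $\bar D\bar\zeta=0$, we have $\zeta^N\mathcal L\zeta^{-N}=\mathcal L\phi=3\bar Df_*$. Substitute (\ref{m_asympt}) into (\ref{critical_eq}) and multiply by $\zeta^N$. Since $\alpha<2$, we obtain for large $|x|$
\begin{multline}
\label{key}
3\bar D(f-f_*)=\zeta^N(\partial^3+\db^3+\mathcal L)\rho+C_0\zeta^N(\partial^3+\db^3+\mathcal L)\bigl(e^{\bar\theta-\theta}\bar\zeta^{-N}\bigr)\\
-C_0(\zeta/\bar\zeta)^Ne^{\bar\theta-\theta}Xh_1+O(|x|^{1-2\alpha}).
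\end{multline}

Let $\varphi\in C_0^\infty(\R^2\setminus0)$. By a partition of unity we may assume that its support misses one of the rays $\pm\R_+n$. Say it misses $-\R_+n$; in the other case $t$ is replaced by $-t$ in the next definition. For large $R$ and $t\geqslant0$ put $\varphi_{R,t}(x)=\varphi(x/R-tn)$. The support of this function has area $O(R^2)$ and lies in $|x|\geqslant C^{-1}R(1+t)$. Its derivatives of order $j$ are $O(R^{-j})$. We integrate the four terms on the right of (\ref{key}) against $\varphi_{R,t}$. The following bounds are uniform in $t$.
\begin{itemize}
\item In the first term we move all the derivatives, at least two in each summand, to $\zeta^N\varphi_{R,t}$. The result is $O(R^{1-\alpha})$.
\item The second term gives $O(R^{-j})$ for every $j$, by nonstationary phase.
\item In the third term we move $X$ to $(\zeta/\bar\zeta)^N\varphi_{R,t}$, and then integrate by parts once more using the oscillating factor. Since $h_1=O(|x|^{1-\alpha})$ and $\nabla h_1=O(|x|^{-\alpha})$, the result is $O(R^{1-\alpha})$.
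\item The last term gives $O(R^{3-2\alpha}(1+t)^{1-2\alpha})$.
\end{itemize}
Since $f-f_*$ is real, the same bound holds for the integral of $D(f-f_*)\varphi_{R,t}$. Since $\lambda\notin T$, the operator $\partial$ is a linear combination of $D$ and $\bar D$, so the bound holds for $\partial(f-f_*)$ too.

Now let $J(t)=\int(q-q_*)\varphi_{R,t}\,dx$. Then
\[
J'(t)=R\int\partial\db(f-f_*)\,\varphi_{R,t}\,dx=-\int\partial(f-f_*)\,(\db\varphi)_{R,t}\,dx,
\]
so $|J'(t)|\leqslant C\bigl(R^{1-\alpha}+R^{3-2\alpha}(1+t)^{1-2\alpha}\bigr)$. On the other hand, $|J(t)|\leqslant CR^{2-\alpha}(1+t)^{-\alpha}$ by (\ref{smooth}). Integrating $J'$ from $0$ to $R^{1/3}$, we get
\[
|J(0)|\leqslant C\bigl(R^{2-4\alpha/3}+R^{4/3-\alpha}+R^{3-2\alpha}\bigr),
\]
which tends to zero because $\alpha>3/2$. It remains to note that $J(0)=\int(R^2q(Rx)-q_*(x))\varphi(x)\,dx$.
\end{proof}

\section{Proof of Theorem \ref{example}}
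\label{example_section}

Equation (\ref{NV}) is invariant under the scaling $V\to k^2V(kx)$, $W\to k^2W(kx)$, $E\to k^2E$, $c\to k^2c$. So we may assume that $k=1$.

Since $\sin^2x_2\leqslant\min(x_2^2,1)$, we have $\tau\geqslant b^2/4$ and $\tau\geqslant C^{-1}\jx^2$. Also $\nabla\tau=O(\jx)$, and the higher derivatives of $\tau$ are bounded. This gives the analyticity and the decay. Moreover $V(0)=-16/b\neq0$.

Put $q=V/4=-2\partial\db\ln\tau$ and $p=-W/12=-2\partial^2\ln\tau$. Then (\ref{NV}) is equivalent to (\ref{stat}), where now
\[
\sigma=-\frac E4=\frac{1-b}{4b},\qquad a=\frac c8=-9\sigma-3 .
\]
The equation $\db p=\partial q$ is clear. Differentiating $\ln\tau$, we find $F=-2\mathcal B/\tau^2$, where
\[
\mathcal B=\tau\tau_{zzz\bar z}-3\tau_z\tau_{zz\bar z}+3\tau_{zz}\tau_{z\bar z}-\tau_{zzz}\tau_{\bar z}+a(\tau\tau_{z\bar z}-\tau_z\tau_{\bar z})-3\sigma(\tau\tau_{zz}-\tau_z^2).
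\]
It suffices to find a real function $G$ with $\mathcal B=i(\tau G_{\bar z}-G\tau_{\bar z})$, since then $\partial F=-2i\,\partial\db(G/\tau)$ is purely imaginary.

Write $\mathsf s=\sin2x_2$, $\mathsf c=\cos2x_2$, $\eta=x_2-\mathsf s/2$. Then
\begin{gather*}
\tau_z=bx_1-i\eta,\qquad \tau_{zz}=\tfrac12(b-1+\mathsf c),\qquad \tau_{z\bar z}=\tfrac12(b+1-\mathsf c),\\
\tau_{zzz}=\tfrac i2\mathsf s,\qquad \tau_{zz\bar z}=-\tfrac i2\mathsf s,\qquad \tau_{zzz\bar z}=-\tfrac12\mathsf c .
\end{gather*}
Using $a-3\sigma=-3/b$ and $a+3\sigma=-6\sigma-3$, we obtain
\[
\mathcal B=\tau\bigl(\mathsf c-3-3\sigma(1-\mathsf c)\bigr)+\tfrac34\bigl(b^2-(1-\mathsf c)^2\bigr)+3bx_1^2+2\mathsf s\eta+(6\sigma+3)\eta^2+ibx_1(\mathsf s-6\sigma\eta).
\]
For $G=6\sigma\eta-\mathsf s$ we have
\[
i(\tau G_{\bar z}-G\tau_{\bar z})=\tau\bigl(\mathsf c-3\sigma(1-\mathsf c)\bigr)+6\sigma\eta^2-\mathsf s\eta+ibx_1(\mathsf s-6\sigma\eta).
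\]
The difference of the two expressions is
\[
3\left(bx_1^2+\eta^2+\mathsf s\eta+\tfrac14b^2-\tfrac14(1-\mathsf c)^2-\tau\right).
\]
It vanishes, because $\eta^2+\mathsf s\eta=x_2^2-\mathsf s^2/4$ and $\mathsf s^2+(1-\mathsf c)^2=4\sin^2x_2$. This proves Theorem \ref{example}.

\appendix
\section{Appendix}

\emph{Proof of Statement \ref{green}.} After an orthogonal change of variables, $\theta=rx_1+ikx_2$, where $r,k>0$, $r^2-k^2=4\sigma$ and $\max(r,k)=|\lambda|+|\lambda|^{-1}$. Then $|g|=4|H|$, where $H$ is the inverse Fourier transform of $(k^2-|\xi|^2+2ir\xi_1)^{-1}$. By scaling, it suffices to prove that $|H|\leqslant C|x|^{-1/2}$ for all $r,k>0$ with $\max(r,k)=1$.

Write $\eta=\xi_2$ and $b=(\eta^2+r^2-k^2)^{1/2}$. Integration in $\xi_1$ by residues gives $\pi H=I_2-I_1$, where
\[
I_1=\int_k^\infty f_1\cos(\eta x_2)\,d\eta,\quad f_1=\frac{e^{-rx_1-b|x_1|}}{2b},\qquad
I_2=\int_0^kf_2\cos(\eta x_2)\,d\eta,\quad f_2=e^{-rx_1}\frac{\sinh bx_1}{b},
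\]
and $I_2$ is present only for $x_1>0$. We bound each piece both by $C|x_1|^{-1/2}$ and by $C|x_2|^{-1/2}$.

\medskip\noindent
\emph{Estimate of $I_1$.} Put $t=\eta-k$, so that $b^2=r^2+2kt+t^2\geqslant t$. The function $f_1$ decreases in $t$, and $0<f_1\leqslant e^{-(b-r)|x_1|}/b\leqslant t^{-1/2}$. Splitting the integral at $t=1/|x_2|$ and using the second mean value theorem, we get $|I_1|\leqslant C|x_2|^{-1/2}$. Further, $b-r\geqslant(2kt+t^2)/(3+t)$. If $k=1$, then $b-r\geqslant2t/3$. If $r=1$, then $b\geqslant\max(1,\sqrt t)$ and $b-r\geqslant\min(t,t^2)/4$. In both cases $\int f_1\,dt\leqslant C|x_1|^{-1/2}$.

\medskip\noindent
\emph{Estimate of $I_2$ for $r\geqslant1/2$.} Put $y=k^2-\eta^2=r^2-b^2\in[0,1]$. Then
\[
|f_2|\leqslant Ce^{-x_1y/8},\qquad|\partial_yf_2|\leqslant C(1+x_1)e^{-x_1y/8}.
\]
Indeed, for $b\geqslant1/4$ this follows from $r-b\geqslant y/2$. For $b^2\leqslant1/16$, including $b^2<0$, both quantities are $O((1+x_1)^3e^{-x_1/4})$. So $f_2$ is uniformly bounded and has uniformly bounded variation, whence $|I_2|\leqslant C\min(1,|x_2|^{-1})$. Since $y\geqslant(k-\eta)^2$, we also have $|I_2|\leqslant Cx_1^{-1/2}$.

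\medskip\noindent
\emph{Estimate of $I_2$ for $r<1/2$.} Here $k=1$. Put $\eta_0=\sqrt{1-r^2}>1/2$. By the substitution $\eta=\eta_0\sin\varphi$, the integral over $(0,\eta_0)$ equals
\[
e^{-rx_1}\int_0^{\pi/2}\sin(\eta_0x_1\cos\varphi)\cos(\eta_0x_2\sin\varphi)\,d\varphi .
\]
This is $O(|x|^{-1/2})$ by van der Corput's lemma. The interval $(\eta_0,1)$ has length at most $r^2$. On it $f_2$ increases and $0\leqslant f_2\leqslant1/(2r)$. So the integral over this interval is bounded by $C\min(r,(r|x_2|)^{-1})\leqslant C|x_2|^{-1/2}$. Since $d\eta=b\,db/\eta$, it is also bounded by $\int_0^re^{-(r-b)x_1}db\leqslant\min(1,x_1^{-1})$. \qed

\end{document}
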